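\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newenvironment{sketch}{\begin{proof}[Sketch of proof]}{\end{proof}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{On the Price of Anonymity\\ in Dynamic Networks of Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time that identical deterministic nodes need to count themselves over a changing network is studied as a function of the network size $n$ and the dynamic diameter $d$. With identifiers, $d$ rounds suffice. For anonymous nodes with a leader and constant $d$, the known bounds were $\Omega(\log n)$ and $n+d-1$. This exponential gap is closed here. It is shown that counting, majority, and even coarse averaging require $\Omega(n)$ rounds on simple undirected networks of dynamic diameter $9$. The dependence on $d$ is also determined. On directed multigraphs with one leader, the optimal termination time is exactly $\lfloor (n+3d-1)/2\rfloor$ for $1\le d\le n-3$, and on undirected multigraphs it is the same up to $O(n/d)$. Without a leader, the known bound $n+d-1$ for exact averaging is optimal up to two rounds. The method resembles the reciprocal weighting that Huang and Wang used to cancel network imbalance in decentralized detection. Dividing a candidate count by the true count turns the conservation laws of the network into averaging rules, which gives the upper bound. Choosing link multiplicities that cancel the resulting imbalance gives the lower bounds.
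\end{abstract}

\section{Introduction}\label{sec:intro}
Many decentralized tasks reduce to finding out how many nodes hold each input. Sums, averages, majorities, and likelihood ratios are all functions of these counts. If nodes carry identifiers, flooding finds the counts in $d$ rounds, where the \emph{dynamic diameter} $d$ bounds the time that information takes to cross the network. An anonymous node cannot tell one source heard twice from two equal sources, so some inputs receive more weight than others.

Huang and Wang~\cite{HW} faced this effect in decentralized detection over a fixed directed graph. Repeated averaging weights each source by its entry in the Perron vector of the consensus matrix. They cancel this \emph{imbalance} by giving each source the reciprocal weight, and they show that the remaining cost is a bounded delay controlled by how fast the network mixes. They do not consider counting or changing graphs.

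When the graph changes in every round, counting with a leader takes linear time in the worst case~\cite{DV22,DVj}. The linear lower bounds, however, use networks in which information itself needs linear time to spread. For constant $d$, the best lower bound that we know of is the $\Omega(\log n)$ of Di Luna and Baldoni~\cite{DB15}, from 2015. The best upper bound is $n+d-1$~\cite{DVj,Vig}. Two questions thus remain. If information spreads quickly, can anonymous nodes count in sublinear time? And how does the optimal time depend on $n$ and $d$ together?

\subsection{Contribution}
The first question has a negative answer. We construct simple undirected networks, connected in every round and of dynamic diameter $9$, on which counting needs $n/16-O(1)$ rounds. The bound also holds for majority and for averaging within a constant error. It holds even if nodes learn their degrees before they transmit.

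For the second question, we give a counting rule that halts by round
\[
T^*(n,d)=\left\lfloor\frac{n+3d-1}{2}\right\rfloor .
\]
This improves on $n+d-1$ for every $d<n-1$, by a factor close to two when $d\ll n$. We prove that $T^*$ is exactly optimal for directed networks and optimal up to $O(n/d)$ for undirected ones. These two sharp bounds allow parallel links and loops, as does the model of~\cite{DVj}.

We take the term imbalance from~\cite{HW}, and our method resembles their cancellation of it by reciprocal Perron weights. The nodes observe linear conservation laws, and the true count vector is a positive solution of them. In a round that separates no nodes, it is a Perron vector. We divide a competing solution by this vector and use the spread of the quotient as the imbalance. A small diameter forces the spread to widen at both ends, and integrality limits how long that can go on. Conversely, in a directed network, a round in which the spread widens at both ends can be weighted so that the imbalance is invisible, even though every node hears from every other.

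\subsection{Related Work}
Counting with identifiers was studied in~\cite{KLO}, and the anonymous problem in~\cite{MCS}. Di Luna and Baldoni proved the logarithmic lower bound~\cite{DB15} and gave a time-optimal method for networks in which each node keeps its distance from the leader~\cite{DB16}. Kowalski and Mosteiro obtained the first polynomial algorithm for general undirected networks~\cite{KM}.

The closest work is that of Di Luna and Viglietta~\cite{DV22,DVj}, surveyed in~\cite{Vig}. They introduced history trees, gave linear-time algorithms, and proved lower bounds of about $2n$ with $d$ of order $n$. Their recent preprint~\cite{DV26} determines the exact worst-case termination time for directed networks. Our subject is the dependence on $d$, and we claim nothing new for $d\ge n-1$.

Several of our tools are known. Views go back to~\cite{YK}. The conservation laws below and their solution by the Perron--Frobenius theorem appear in~\cite{Vig}; see also~\cite{CL}. Examining the extreme ratios of two positive solutions is a classical Perron--Frobenius argument. Separating one node per round and then delaying the news along a path is the pattern of the lower bounds in~\cite{DV22,DVj}. The new steps are the two-sided integer potential of Lemma~\ref{lem:depth} and the constructions that keep two networks indistinguishable while information circulates through all nodes.

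\subsection{Paper Organization}
Section~\ref{sec:form} sets up the model. Section~\ref{sec:main} gives the counting rule and the main theorems. Section~\ref{sec:disc} drops two of the assumptions and returns to detection, and Section~\ref{sec:conc} lists what remains open. The appendix contains the full proofs.

\section{Problem Formulation and Preliminaries}\label{sec:form}
\subsection{Problem Formulation}
There are $n$ nodes, each with an input that includes a leader flag. All run the same deterministic protocol, with no limit on message size or local computation. In round $t\ge1$ there are $A_t(p,q)\in\mathbb Z_{\ge0}$ links from node $p$ to node $q$. Each node sends one message over all its outgoing links, receives a multiset of messages, and then learns its outdegree in that round.

The network is \emph{undirected} if every $A_t$ is symmetric. The outdegree then equals the number of messages received and carries no extra information. An undirected network is \emph{simple} if it has no loops or parallel links.

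\begin{assumption}\label{as:conn}
The graph of each round is strongly connected.
\end{assumption}

\begin{assumption}\label{as:diam}
The dynamic diameter is at most $d\ge 1$. That is, for all $t\ge0$ and all nodes $p,q$, there are nodes $p=p_0,\dots,p_d=q$ such that, for each $i$, either $p_i=p_{i-1}$ or $A_{t+i}(p_{i-1},p_i)>0$.
\end{assumption}

\begin{assumption}\label{as:lead}
The number of leaders is a known $\ell\ge1$.
\end{assumption}

In the \emph{counting} problem every node must output the multiset of inputs. Our lower bounds apply already to the output $n$. A protocol \emph{stabilizes} by round $T$ if all outputs are correct from the end of round $T$ on. A \emph{terminating} protocol must halt with the correct output on every network of the class considered. It may use $d$ and $\ell$, but it is not given $n$.

\subsection{Views and Conservation Laws}
The \emph{view} of a node at time $0$ is its input. Its view at time $t$ consists of its previous view, its outdegree in round $t$, and the multiset of the previous views of its in-neighbors, with one copy per link. By induction, the state of a node under any protocol is a function of its view. Nodes can compute their views by broadcasting them.

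Let $\cL_t$ be the set of views that occur at time $t$. We call these \emph{classes}, and we write $x(v)$ for the number of nodes in class $v$. A class $v\in\cL_{t+1}$ records its parent in $\cL_t$, its outdegree $\deg(v)$, and the number $m(u,v)$ of messages that each of its nodes received from class $u\in\cL_t$. Let $\ch(u)$ be the set of children of $u$. Counting nodes, messages, and leaders shows that $z=x$ satisfies
\begin{align}
z(u)&=\sum_{v\in\ch(u)}z(v),\label{eq:nodes}\\
\sum_{v\in\ch(u)}\deg(v)z(v)&=\sum_{v\in\cL_{t+1}}m(u,v)z(v)\label{eq:msgs}
\end{align}
for all $u\in\cL_t$, and
\begin{equation}\label{eq:lead}
\sum_{u\in\cL_0:\ u\text{ is a leader class}}z(u)=\ell .
\end{equation}

\begin{definition}[Solution]
A solution of depth $h$ is a positive integer function $z$ on $\cL_0\cup\dots\cup\cL_h$ that satisfies \eqref{eq:lead}, and satisfies \eqref{eq:nodes} and \eqref{eq:msgs} for $t<h$. Its size is $|z|=\sum_{u\in\cL_0}z(u)$. It is \emph{wrong} if it differs from $x$ on $\cL_0$.
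\end{definition}

By Assumption~\ref{as:diam}, the views of time $t$ nested in any view of time $t+d$ or later are exactly the members of $\cL_t$. So at time $h+d$ every node knows the equations of depth $h$.

\section{Main Results}\label{sec:main}
\subsection{Counting Rule}
In round $T$ each node acts as follows.
\begin{enumerate}
\item It broadcasts its view and forms its new view.
\item If $T\ge d$, it sets $h=T-d$ and reads off $\cL_0,\dots,\cL_h$.
\item It searches for a solution of depth $h$ and size at most $2h-d+2$.
\item If one exists, it outputs its values on $\cL_0$ and halts.
\end{enumerate}
The search is finite. All nodes search the same system, so they halt in the same round.

\begin{theorem}[Counting in About $(n+3d)/2$ Rounds]\label{thm:upper}
Under Assumptions~\ref{as:conn}--\ref{as:lead}, the counting rule halts with the correct output by round $T^*(n,d)$. There is also a protocol that does not know $d$ and stabilizes by round $T^*(n,d)$.
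\end{theorem}

\begin{sketch}
Divide a wrong solution $z$ by $x$. In every round, some class splits off a child whose ratio is at most the current minimum, and some class splits off a child whose ratio is at least the current maximum. After $d$ rounds these extremes lie on opposite sides of $1$. From then on the potential $\sum_v(\min\{x(v),z(v)\}-1)$ falls by two per round. See Appendix~\ref{app:upper}.
\end{sketch}

\subsection{Directed Networks}
\begin{theorem}[The Counting Rule is Exactly Optimal]\label{thm:dir}
Suppose that Assumptions~\ref{as:conn}--\ref{as:lead} hold with $\ell=1$, and let $1\le d\le n-3$. Every terminating counting protocol needs at least $T^*(n,d)$ rounds on some network with $n$ nodes. Every stabilizing one needs at least $T^*(n,d)$ rounds on some network with $n$ or $n+1$ nodes.
\end{theorem}

\begin{sketch}
We couple networks of sizes $n$ and $n+1$. One group of nodes is smaller in the second network and another is larger. Each loses one node per round, so both extreme ratios move outward. Every sender can then weight its links to all nodes so that the imbalance cancels. See Appendix~\ref{app:dir}.
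\end{sketch}

The formula has three parts. For about $d$ rounds the ambiguity costs one node per round. It then costs two nodes per round, for about $(n-d)/2$ rounds. Finally, the news of its resolution takes $d$ rounds to arrive.

\subsection{Undirected Networks}
Symmetric links impose a separate conservation law on each pair of classes. This changes the answer by at most $O(n/d)$.

\begin{theorem}[Symmetric Links Help Little]\label{thm:undir}
Suppose that Assumptions~\ref{as:conn}--\ref{as:lead} hold with $\ell=1$, and let $4\le d\le n-7$. Every terminating counting protocol for undirected networks needs at least
\[
\frac{n+3d}{2}-\frac{n}{4d-10}-8
\]
rounds on some undirected network with $n$ nodes.
\end{theorem}

\begin{sketch}
Information now passes between groups of different ratios by means of nodes that change group. This costs one extra node in about every $d$ rounds. See Appendix~\ref{app:undir}.
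\end{sketch}

The linear bound does not depend on parallel links.

\begin{theorem}[Linear Time at Constant Diameter]\label{thm:simple}
For every integer $T\ge6$ there are simple networks $G$ and $G'$, with $12T+16$ and $16T+28$ nodes, that satisfy Assumptions~\ref{as:conn}--\ref{as:lead} with $d=9$ and $\ell=1$ and have the following property. Under every protocol, the two leaders have the same state after $T$ rounds. This remains true if each node is told its degree before it transmits. It also remains true for certain binary inputs whose mean is at most $2/5$ in $G$ and above $1/2$ in $G'$.
\end{theorem}

\begin{sketch}
Parallel links to one node are replaced by single links to the members of a large group that never splits. The sizes are chosen so that each member receives exactly one such link in every round. See Appendix~\ref{app:simple}.
\end{sketch}

Taking $T=\lfloor(n-28)/16\rfloor$ and using Theorem~\ref{thm:upper} gives the following.

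\begin{corollary}\label{cor:linear}
On simple networks with at most $n$ nodes, one leader, and dynamic diameter at most $9$, the optimal time is $\Theta(n)$ for counting, for majority, and for approximating the mean of binary inputs within $1/20$. This holds for both stabilization and termination.
\end{corollary}

\section{Discussions and Extensions}\label{sec:disc}
\subsection{Removing Assumptions}
\paragraph{No leader}
Counting is then impossible, but the exact mean of the inputs can be computed with termination in $n+d-1$ rounds on undirected networks~\cite[Table~1]{DVj}. The matching lower bound in~\cite{DVj} has $d$ close to $n$. In fact the upper bound is tight across the range.

\begin{theorem}[Averaging Without a Leader]\label{thm:noleader}
Let $2\le d\le n-2$. Under Assumptions~\ref{as:conn} and~\ref{as:diam} and with no leader, every terminating protocol for the exact mean of binary inputs needs at least $n+d-3$ rounds on some undirected network with $n$ nodes.
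\end{theorem}

The proof is in Appendix~\ref{app:noleader}. So for $d\ll n$, a leader halves the termination time.

\paragraph{No connectivity in individual rounds}
Here the diameter enters as a factor.

\begin{corollary}\label{cor:disc}
Under Assumptions~\ref{as:diam} and~\ref{as:lead} alone, with $\ell=1$ and $n\ge4$, the optimal termination time for counting on directed networks is exactly $d(\lfloor n/2\rfloor+1)$.
\end{corollary}

The proof is in Appendix~\ref{app:cor}.

\subsection{Decentralized Detection}
Let each node observe one bit, which equals a uniform binary hypothesis with probability greater than $1/2$, independently across nodes. The centralized optimal test is then the majority. By Corollary~\ref{cor:linear}, a deterministic anonymous protocol that always reproduces this test has delay $\Omega(n)$, even at constant dynamic diameter. By Theorem~\ref{thm:upper}, delay $T^*(n,d)$ suffices to recover the exact likelihood ratio. The lower bound is a worst-case statement over observations. It is not a bound on the probability of error.

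\section{Conclusion}\label{sec:conc}
Fast spreading of information does not let anonymous nodes count in sublinear time. The ratio of candidate to true counts explains both why an ambiguity can last for linearly many rounds and when it must end, and for directed networks the two bounds coincide.

Some finer questions remain. The $O(n/d)$ term for undirected networks is not determined. For simple networks of constant diameter, the leading constant is only known to lie between $1/16$ and $1/2$, and we have not tried to minimize the diameter $9$. Our counting rule solves an integer system by search, and we do not know whether the same round bound can be reached with polynomial local computation.

\appendix
\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Fix a wrong solution $z$ of depth $h$. Define the \emph{ratio} $y(v)=z(v)/x(v)$, and let $\mu_t$ and $\nu_t$ be its minimum and maximum on $\cL_t$. By \eqref{eq:lead}, $1$ is a weighted mean of $y$ over the leader classes. Hence $\mu_0\le1\le\nu_0$, and $y$ is not constant on $\cL_0$. Dividing \eqref{eq:nodes} by $x(u)$ gives the averaging rule
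\begin{equation}\label{eq:avg}
y(u)=\sum_{v\in\ch(u)}\frac{x(v)}{x(u)}\,y(v).
\end{equation}
So $\mu_t$ is nonincreasing, $\nu_t$ is nondecreasing, and $y$ is not constant on any level. We say that a class \emph{splits} if it has at least two children.

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:conn}, for each $t<h$ some class of $\cL_t$ splits and has a child of ratio at most $\mu_t$. Likewise, some class of $\cL_t$ splits and has a child of ratio at least $\nu_t$.
\item[(b)] Under Assumption~\ref{as:diam}, $\mu_{t+d}<\mu_t$ and $\nu_{t+d}>\nu_t$ whenever $t+d\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the minimum; the maximum is symmetric. Let $Z_t$ be the set of nodes whose class at time $t$ has ratio $\mu_t$. It is nonempty and does not contain all nodes.

Suppose that $\mu_{t+1}=\mu_t=\mu$, and let $u\in\cL_t$ have ratio $\mu$. By \eqref{eq:avg}, all children of $u$ have ratio $\mu$. Subtracting $\mu$ times \eqref{eq:msgs} for $x$ from \eqref{eq:msgs} for $z$ gives
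\[
\sum_{v\in\cL_{t+1}}m(u,v)\,x(v)\,\bigl(y(v)-\mu\bigr)=0 .
\]
No term is negative, so $y(v)=\mu$ whenever $m(u,v)>0$. We have shown:
\begin{itemize}
\item[$(*)$] If $\mu_{t+1}=\mu_t$, then $Z_{t+1}$ contains $Z_t$ and all out-neighbors of $Z_t$ in round $t+1$.
\end{itemize}

For (a), we find a class of $\cL_{t+1}$ whose ratio is at most $\mu_t$ and differs from that of its parent. If $\mu_{t+1}<\mu_t$, take a class of minimum ratio. Otherwise $(*)$ and strong connectivity give a node in $Z_{t+1}\setminus Z_t$, and we take its class. An only child has the ratio of its parent, so this parent splits.

For (b), suppose that $\mu_{t+d}=\mu_t$. Then $(*)$ applies in $d$ consecutive rounds. By Assumption~\ref{as:diam}, $Z_{t+d}$ contains all nodes, a contradiction.
\end{proof}

Put $N=\min\{n,|z|\}$ and
\[
\Phi_t=\sum_{v\in\cL_t}\bigl(\min\{x(v),z(v)\}-1\bigr)\ \ge 0 .
\]
We use two facts about this potential.
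\begin{itemize}
\item[(F1)] Replacing a class by its $c$ children lowers $\Phi$ by at least $c-1$. It lowers $\Phi$ by at least $c$ if the children have ratios on both sides of $1$.
\item[(F2)] If $\mu_t<1<\nu_t$, then $\Phi_t\le N-1-|\cL_t|$.
\end{itemize}
Both follow from one observation. For any family of classes, $\sum\min\{x,z\}\le\min\{\sum x,\sum z\}$. The inequality between these integers is strict if the family contains a class with $z<x$ and a class with $z>x$.

\begin{lemma}\label{lem:depth}
Under Assumptions~\ref{as:conn}--\ref{as:lead}, a wrong solution of depth $h$ satisfies $2h\le N+d-3$.
\end{lemma}

\begin{proof}
We have $|\cL_0|\ge2$, so Lemma~\ref{lem:ext}(a) gives $|\cL_t|\ge t+2$. Also $|\cL_h|\le N$, since $x$ and $z$ are positive integers with sums $n$ and $|z|$ on each level. If $h\le d-1$, adding this to $h\le N-2$ proves the claim.

Let $h\ge d$. By Lemma~\ref{lem:ext}(b), $\mu_t<1<\nu_t$ for $d\le t\le h$. Thus (F2) gives $\Phi_d\le N-d-3$. For $d\le t<h$, Lemma~\ref{lem:ext}(a) gives a splitting class with a child of ratio below $1$, and a splitting class with a child of ratio above $1$. Whether or not these classes coincide, (F1) gives $\Phi_{t+1}\le\Phi_t-2$. Hence
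\[
0\le\Phi_h\le N-d-3-2(h-d).\qedhere
\]
\end{proof}

If the counting rule accepted a wrong solution, Lemma~\ref{lem:depth} would give $2h\le|z|+d-3\le2h-1$. So its output is correct. Let $h^*=\lfloor(n+d-1)/2\rfloor$. Then $n\le2h^*-d+2$, so $x$ passes the search at depth $h^*$. The rule therefore halts by round $h^*+d=T^*(n,d)$.

If $d$ is unknown, a node writes down \eqref{eq:nodes}--\eqref{eq:lead} for the classes nested in its current view. It takes the greatest depth at which this system has a positive integer solution, if there is one, and outputs the values of such a solution at time $0$. From round $h^*+d$ on, its system agrees with the true one up to depth $h^*$. The chosen depth is then at least $h^*$, and the chosen solution restricts to a solution of depth $h^*$. Since $2h^*>n+d-3$, that solution is not wrong, by Lemma~\ref{lem:depth}. \hfill$\square$

\subsection{Tools for the Lower Bounds}
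We build two networks $G$ and $G'$ side by side. At each time the nodes of both are divided into named \emph{groups}. A group $u$ has \emph{type} $(x(u),z(u))$ if it has $x(u)\ge1$ nodes in $G$ and $z(u)\ge1$ nodes in $G'$. Its ratio is $y(u)=z(u)/x(u)$. A \emph{unit} is a group of type $(1,1)$, and a \emph{double} is a group of type $(1,2)$.

The nodes of an initial group share an input. In each round a group either stays whole, as its own only child, or splits into two children. When a group \emph{sheds} a child, the other child keeps its name. Within a round, \emph{old} groups are those at its start and \emph{new} groups are those at its end.

A round is \emph{matched at} a new group $v$ if all nodes of $v$, in both networks, have the same outdegree and the same number of incoming links from each old group. It is \emph{matched} if this holds at every new group. Suppose that all earlier rounds are matched and the present one is matched at $v$. By induction, the nodes of $v$ then have one common view. If the correct outputs of $G$ and $G'$ differ, a terminating protocol cannot yet have halted at these nodes. Nor can a protocol have stabilized on both networks.

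A nonempty set $\cS$ of new groups is \emph{balanced at} a rational $\rho$ by positive integer weights $f$ if
\begin{equation}\label{eq:bal}
\sum_{v\in\cS}f(v)z(v)=\rho\sum_{v\in\cS}f(v)x(v).
\end{equation}
Such weights exist if every group of $\cS$ has ratio $\rho$. They also exist if $\cS$ has ratios on both sides of $\rho$. Indeed, the numbers $z(v)-\rho x(v)$ then take both signs, so a positive rational combination of them vanishes.

We use three link patterns. In each, the multiplicities in $G'$ are those in $G$ divided by the relevant ratio.

\emph{Sending.} An old group $u$ sends to $\cS$ with weights $f$ as follows. From each node of $u$ to each node of $v\in\cS$, place $z(u)f(v)$ links in $G$ and $x(u)f(v)$ links in $G'$. Each node of $v$ then receives $x(u)z(u)f(v)$ messages from $u$ in both networks. If $f$ balances $\cS$ at $y(u)$, the outdegrees of the nodes of $u$ also agree, by \eqref{eq:bal}.

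\emph{Joining.} Let $\cS$ and $\cS'$ be sets of children of distinct old groups $u$ and $u'$. Let $f$ and $f'$ balance them at the same $\rho=\alpha/\beta$, with $\alpha,\beta$ positive integers. Between each node of $v\in\cS$ and each node of $v'\in\cS'$, place $\alpha f(v)f'(v')$ undirected links in $G$ and $\beta f(v)f'(v')$ in $G'$. A node of $v$ then has
\[
\alpha f(v)\sum_{v'\in\cS'}f'(v')x(v')=\beta f(v)\sum_{v'\in\cS'}f'(v')z(v')
\]
links to $u'$ in both networks, and symmetrically for $v'$. To join ``all of $u$'' means to take $\cS$ to be all its children.

\emph{Clique.} For all nodes $p,q$ of an old group $u$, including $p=q$, set $A_t(p,q)=z(u)$ in $G$ and $A_t(p,q)=x(u)$ in $G'$. Each node of $u$ has $x(u)z(u)$ links to $u$ in both networks.

Any round made of joins and cliques is undirected and matched. We call a round \emph{complete} if every node has a link to every other node.

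\begin{lemma}[Delay]\label{lem:delay}
Let $u_0,\dots,u_r$ be groups of equal ratio, each with one common view across both networks. One can append $r$ connected undirected rounds after which the nodes of $u_0$ still have a common view.
\end{lemma}

\begin{proof}
In each round, join $u_i$ to $u_{i+1}$ for $i<r$, and link every node outside these groups to every node of $u_r$. By induction, after $j$ rounds each $u_i$ with $i\le r-j$ has a common view.
\end{proof}

Every construction below is continued forever by complete simple graphs.

\subsection{Proof of Theorem~\ref{thm:dir}}\label{app:dir}
Let $s=\lfloor(n-d-3)/2\rfloor\ge0$ and $h=d+s$. The initial groups are the leader, which is a unit, and a group $B$ of type $(n-1,n)$. So $G$ has $n$ nodes and $G'$ has $n+1$. All sending below uses balancing weights unless stated otherwise.

\emph{Rounds $1,\dots,d-1$.} The group $B$ sheds a unit. Each old unit sends to the set of all new groups that are units. The old $B$ sends to all new groups. This is possible because its ratio lies strictly between $1$ and the ratio of the new $B$. The round is strongly connected: the nodes of the old $B$ reach everyone, and every old unit reaches the shed node.

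\emph{Round $d$.} The group $B$, now of type $(n-d,n-d+1)$, splits into
\[
L:\ (s+2,\,s+1),\qquad H:\ (n-d-s-2,\,n-d-s).
\]
Note that $x(H)\ge s+1$ and $y(L)<1<y(B)<y(H)$.

\emph{Rounds $d+1,\dots,h$.} Each of $L$ and $H$ sheds a unit. Both remain nonempty in both networks. The ratio of $L$ strictly falls and that of $H$ strictly rises.

In each of rounds $d,\dots,h$, every old group has a ratio strictly between those of the new $L$ and the new $H$. We let it send to all new groups. These rounds are complete, and rounds $1,\dots,h$ are all matched.

\emph{Round $h+1$.} No group splits. Each unit sends to all groups, which is possible since $y(L)<1<y(H)$. The groups $L$ and $H$ send to all groups with $f\equiv1$, without balancing. The round is complete and is matched at every unit.

There are at least $d$ units. Apply Lemma~\ref{lem:delay} with $r=d-1$ and with the leader as $u_0$. The two leaders then have the same view at time
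\[
h+d=\left\lfloor\frac{n+3d-3}{2}\right\rfloor=T^*(n,d)-1 .
\]
Only rounds $1,\dots,d-1$ and $h+2,\dots,h+d$ can fail to be complete. So any $d$ consecutive rounds include a complete one, and Assumption~\ref{as:diam} holds. Both claims follow. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:undir}}\label{app:undir}
Let
\[
g=d-3,\qquad s=\left\lfloor\frac{g(n-d-1)}{2g+1}\right\rfloor\ge2,\qquad h=g+s .
\]
Among rounds $g+1,\dots,h$, call the multiples of $g$ and round $h-1$ \emph{exchange rounds}. Their number $e$ is at most $s/g+1$. Put $b=n-g-s-e-2$. The choice of $s$ gives $n\ge g+4+2s+s/g$, so $b\ge s+1$. Define the types
\[
L:\ (s+e+2,\,s+e+1),\qquad H:\ (b,\,2b+2).
\]
The initial groups are the leader and a group $B$ whose type is the sum of these two types and $(g-1,g-1)$. So $G$ has $n$ nodes and $G'$ has $n+b+1$.

In each round up to $h$, every old group is made a clique, every other old unit is joined to the leader, and the old doubles are joined pairwise. In addition:
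\begin{enumerate}
\item In rounds $1,\dots,g-1$, $B$ sheds a unit, which is joined to the leader.
\item In round $g$, $B$ splits into $L$ and $H$. All of $B$ is joined to the leader, at ratio $1$.
\item In rounds $g+1,\dots,h$, $H$ sheds a unit, which is joined to the leader. All of $H$ is joined to each old double, at ratio $2$.
\item In an exchange round, $L$ sheds a double, and all of $L$ is joined to the leader, at ratio $1$. In the other rounds among $g+1,\dots,h$, $L$ sheds a unit, which is joined to the leader.
\end{enumerate}
In $G'$, the group $L$ loses $s+e$ nodes in total. Throughout, it has $1\le z(L)<x(L)$. The group $H$ keeps $x(H)\ge1$ and $y(H)>2$. Thus every set used above can be balanced at the stated ratio. All these rounds are connected and matched.

There are at least $g$ units. Apply Lemma~\ref{lem:delay} with $r=d-4$ and with the leader as $u_0$. The leaders have the same view at time $h+d-4=s+2d-7$. A terminating protocol therefore needs at least
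\[
s+2d-6\ \ge\ \frac{n+3d}{2}-\frac{n}{4d-10}-8
\]
rounds on $G$. It remains to check Assumption~\ref{as:diam}. We use two facts about rounds $1,\dots,h$, valid in both networks.

(i) \emph{Every node reaches the leader within two rounds.} A unit does so directly. A node of $B$, $L$, or $H$ is either linked to the leader or linked to a unit shed in that round. A node of a double is linked to the unit shed by $H$. A shed unit is linked to the leader in the next round.

(ii) \emph{If $t\le h-1$ is round $g$ or an exchange round, the leader reaches every node during rounds $t$ and $t+1$.} In round $g$ it is linked to all nodes. In an exchange round it reaches all of $L$, including the shed double. In the next round that double reaches all of $H$ and all other doubles, while the leader reaches all units.

Now start at time $t_0\le h-4$. The interval $[t_0+3,\,t_0+g+2]$ contains a positive multiple of $g$. Let $t$ be the smaller of this multiple and $h-1$. Then $t$ lies in the same interval and (ii) applies to it. By (i) and (ii), every node reaches every other by time $t+1\le t_0+d$. If instead $t_0\ge h-3$, round $t_0+d$ is complete, because $t_0+d\ge h+d-3$. \hfill$\square$

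\subsection{Proof of Theorem~\ref{thm:simple}}\label{app:simple}
The initial groups are two units (the leader and a \emph{deputy}), one double (the \emph{hub}), and
\begin{align*}
W&:(4T+2,\,4T+2), & L&:(4T+1,\,4T),\\
U&:(2T+6,\,4T+12), & H&:(2T+4,\,4T+10).
\end{align*}
The sizes sum to $12T+16$ and $16T+28$. A \emph{part} of $U$ means all of $U$ in $G$, and either of two fixed halves of $U$ in $G'$. Each part has $2T+6$ nodes.

In round $t\le T$, $L$ sheds a double and $H$ sheds a unit $p_t$. What remains of them has types
\begin{align*}
L&:(4T+1-t,\ 4T-2t),\\
H&:(2T+4-t,\ 4T+10-t).
\end{align*}
The edges of round $t$ are as follows.
\begin{enumerate}
\item The leader is adjacent to all of $W$ and to every other old unit. The node $p_t$ is adjacent to the leader and to the deputy.
\item Each old double has one node for each part of $U$, and that node is adjacent to the whole part.
\item Each node of $W$ has exactly one neighbor in the old $L$. Each shed node receives $t+1$ of these edges, and each node of the new $L$ receives one. The new $L$ carries a $t$-regular graph.
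\item Each node of $U$ has exactly one neighbor in the old $H$. The node $p_t$ receives $t+2$ of these edges, at least one from each part, and each node of the new $H$ receives one. The new $H$ carries a $(t+3)$-regular graph.
\end{enumerate}
The edge counts in items 3 and 4 are consistent, because
\begin{align*}
(4T+1-t)+(t+1)&=4T+2,\\
(4T-2t)+2(t+1)&=4T+2,\\
(2T+4-t)+(t+2)&=2T+6,\\
(4T+10-t)+(t+2)&=4T+12.
\end{align*}
A $k$-regular simple graph on $m$ nodes exists when $k<m$ and $km$ is even. The degrees above are smaller than the group sizes. If $t$ is odd, both sizes of the new $L$ are even. If $t+3$ is odd, both sizes of the new $H$ are even. So the regular graphs exist, and every round is simple.

\emph{Indistinguishability.} Items 1--4 fix the number of edges from a node to each old group in terms of its new group alone. So every round is matched. Moreover, all nodes of the old $L$ have degree $t+1$, all nodes of the old $H$ have degree $t+4$, and no other group splits. The degree is therefore determined by the old group. Revealing it before transmission leaves the messages of each old group identical in both networks, and the induction on states is unchanged.

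\emph{Connectivity.} The leader is adjacent to $W$, to the other old units, and to $p_t$. Every node of the old $L$ has a neighbor in $W$. The node $p_t$ has a neighbor in each part of $U$, and each part is connected through a node of the hub. All remaining nodes have neighbors in $U$.

\emph{Diameter.} A window of nine rounds that extends past round $T$ contains a complete round. So consider a window within the first $T$ rounds.

Units and nodes of $W$ reach the leader in one round, and nodes of $L$ in two. A node of a double reaches a whole part of $U$ in one round. A node of $U$ does so in two rounds, through the hub, and a node of $H$ in three. That part reaches the next shed unit in one more round, and this unit reaches the leader in another. So every node reaches the leader within five rounds.

The leader then reaches $W$ in one round. In a second round $W$ reaches all of $L$, including the double being shed. In a third round this double reaches all of $U$. In a fourth round $U$ reaches all of $H$ and all doubles, while the leader reaches all units. Hence the dynamic diameter is at most $9$.

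\emph{Inputs.} Give the bit $1$ to the initial hub, $U$, and $H$, and the bit $0$ to all other nodes. For $T\ge6$, the means in $G$ and $G'$ are
\[
\frac{4T+11}{12T+16}\le\frac25
\qquad\text{and}\qquad
\frac{8T+24}{16T+28}>\frac12 .
\]
Each initial group still has a single input, so the argument above applies. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:noleader}}\label{app:noleader}
Let $g=d-1$ and $h=n-2$. Start with a group $u_0$ of type $(1,n)$ and input $0$, and a group $B$ of type $(n-1,n^2)$ and input $1$. The two means are $(n-1)/n$ and $n/(n+1)$, which differ.

In round $t\le h$, the old $B$ is made a clique and sheds a group of type $(1,k_t)$. Here $k_t=n$ for $t<g$, and $k_t=n-1-(t-g)\ge2$ for $t\ge g$. Since $k_t\le n$, the ratio of $B$ stays above $n$.

For $t<g$, every other old group has ratio $n$, and we join it to the shed group. For $t\ge g$, every other old group has a ratio strictly between $k_t$ and that of the new $B$, and we join it to all of $B$. These rounds are connected and matched.

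There are $g$ groups of ratio $n$, including $u_0$. Lemma~\ref{lem:delay} with $r=d-2$ keeps a common view on $u_0$ until time $n+d-4$. This gives the stated bound once the diameter is checked.

Any two consecutive rounds in $[g,h]$ connect every node to every other through $B$. From a time $t_0\le h-2$, such a pair ends by time $\max\{t_0+2,\,g+1\}$, which is at most both $h$ and $t_0+d$. For $t_0\ge h-1$, round $t_0+d$ is complete. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:disc}}\label{app:cor}
Lemma~\ref{lem:ext}(b), (F1), and (F2) do not use Assumption~\ref{as:conn}. Consider a wrong solution of depth $jd$ with $j\ge1$. Each block of $d$ rounds contains a split that creates a new minimum ratio, below $1$. It also contains a split that creates a new maximum ratio, above $1$.

After the first block there are at least three classes, so $\Phi_d\le N-4$ by (F2). Each later block lowers $\Phi$ by at least two, by (F1). Hence $2j\le N-2$. At time $(j+1)d$ the nodes may therefore accept any solution of depth $jd$ and size at most $2j+1$. The true solution qualifies when $j=\lfloor n/2\rfloor$.

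For the lower bound, take the networks of Appendix~\ref{app:dir} with diameter $1$. All their rounds are complete, and the leaders agree for $\lfloor n/2\rfloor$ rounds. Play round $i$ at time $id$ and use no links at other times. The dynamic diameter is then at most $d$, and the leaders agree until time $d(\lfloor n/2\rfloor+1)-1$. \hfill$\square$

\end{document}
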